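\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the degenerate analyticity of Muskat solutions near the turnover points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shi's theorem that a smooth solution of the Muskat problem with equal viscosities is analytic in a region that closes quadratically at a turnover point. The proof follows the trajectories of one ordinary differential equation in $\CC^3$ and uses no energy estimates. It needs three spatial derivatives instead of one hundred, and only the first of Shi's three conditions.
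\end{abstract}

\tableofcontents

\section{Introduction}

The Muskat problem \cite{Muskat} describes two incompressible fluids that fill a porous medium and are separated by a sharp interface. When the fluids have a common viscosity, the density $\rho$, the velocity $v$ and the pressure $\Pi$ satisfy, in suitable units,
\[
\pa_t\rho+v\cdot\nabla\rho=0,\qquad v=-\nabla\Pi-(0,\rho),\qquad \nabla\cdot v=0 .
\]
The density takes two constant values $\rho_1\neq\rho_2$, one on each side of the interface.

We write the interface as $f(\al,t)=(f_1(\al,t),f_2(\al,t))$, where $f(\al,t)-(\al,0)$ is $2\pi$-periodic in $\al$. Regularity assumptions on $f$ always refer to this periodic function. With the usual parametrization and a rescaled time (see \cite{CCFGL}), the interface moves by
\begin{equation}\label{muskat}
\pa_t f(\al,t)=\frac{\rho_2-\rho_1}{2}\int_{-\pi}^{\pi}K\big(f(\al,t)-f(\beta,t)\big)\big(\pa_\al f(\al,t)-\pa_\beta f(\beta,t)\big)\,d\beta,
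\end{equation}
where
\[
K(x_1,x_2)=\frac{\sin x_1}{\cosh x_2-\cos x_1}.
\]

A \emph{turnover point} is a zero of $\pa_\al f_1$, that is, a point where the tangent is vertical. If $\pa_\al f_1$ changes sign there, then \eqref{muskat} is forward parabolic on one side and backward parabolic on the other. The existence of a solution on an open time interval is then a strong restriction on the interface. Shi proved in \cite{Shi1} that a solution in $C^1([-t_0,t_0],H^6)$ is analytic away from the turnover points at all interior times. In \cite{Shi2}, Shi described the region of analyticity near a turnover point.

\begin{theorem}[{\cite[Theorem 1.2]{Shi2}}]\label{thmShi}
Suppose that $f\in C^1([-t_0,t_0],C^{100})$ solves \eqref{muskat}, satisfies the arc-chord condition \eqref{arcchord}, and has two turnover points, at $\al=Z_1(t)$ and $\al=Z_2(t)$. Suppose also that
\begin{gather}
\pa_\al^2f_1(Z_1(t),t)\neq0,\label{cond1}\\
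\pa_\al f_1(\cdot,t)\text{ has no other zeros in a period},\label{cond2}\\
\frac{dZ_1}{dt}(t)+\frac{\rho_2-\rho_1}{2}\,p.v.\!\int_{-\pi}^{\pi}K\big(f(Z_1(t),t)-f(\beta,t)\big)\,d\beta\neq0.\label{cond3}
\end{gather}
Then for each $t\in(-t_0,t_0)$ there are $\epsilon_1(t),\epsilon_2(t)>0$ such that $f(\cdot,t)$ has an analytic extension to
\[
\Omega(t)=\big\{x+iy:\ |x-Z_1(t)|\le\epsilon_1(t),\ |y|\le\epsilon_2(t)(x-Z_1(t))^2\big\}.
\]
\end{theorem}

The region is pinched at $Z_1(t)$. The extension is continuous on $\Omega(t)$ and holomorphic near every point of $\Omega(t)\setminus\{Z_1(t)\}$.

In this paper we deduce Theorem \ref{thmShi} from the following stronger statement, which we prove directly.

\begin{theorem}\label{thmmain}
Suppose that $f\in C^1([-t_0,t_0],C^{3})$ solves \eqref{muskat} and satisfies the arc-chord condition \eqref{arcchord}. Then for each $t\in(-t_0,t_0)$ there are $\epsilon,C>0$ and a $\CC^2$-valued function $F$, holomorphic in
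\[
\Sigma(t)=\big\{x+iy:\ |y|<\epsilon\,(\pa_\al f_1(x,t))^2\big\},
\]
such that
\begin{equation}\label{Fbound}
|F(x+iy)-f(x,t)|\le C|y|\qquad\text{in }\Sigma(t).
\end{equation}
The constants are uniform for $t$ in compact subsets of $(-t_0,t_0)$.
\end{theorem}

\begin{rem}
Theorem \ref{thmmain} assumes nothing about the number, the order or the motion of the turnover points. It yields Theorem \ref{thmShi} without \eqref{cond2} and \eqref{cond3}. Since $H^6\subset C^3$, it also contains the main theorem of \cite{Shi1}.
\end{rem}

\subsection{Background}

The arc-chord condition excludes self-intersections and degenerate parametrizations. It asks that, for some $c>0$,
\begin{equation}\label{arcchord}
\cosh\big(f_2(\al,t)-f_2(\beta,t)\big)-\cos\big(f_1(\al,t)-f_1(\beta,t)\big)\ge c\,(\al-\beta)^2\qquad\text{when }|\al-\beta|\le\pi .
\end{equation}
By continuity and compactness, $c$ may be taken independent of $t\in[-t_0,t_0]$. The direction of time in which \eqref{muskat} is locally parabolic is given by the sign of the Rayleigh--Taylor coefficient
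\[
\sigma(\al,t)=\frac{\rho_2-\rho_1}{2}\,\frac{\pa_\al f_1(\al,t)}{|\pa_\al f(\al,t)|^2}.
\]

When $\sigma>0$ everywhere, the problem is locally well posed in Sobolev spaces, and when $\sigma<0$ it is ill posed \cite{CG}. In the first case solutions become analytic instantly \cite{CCFGL,Matioc,GGPS}. Castro--C\'ordoba--Fefferman--Gancedo--L\'opez-Fern\'andez \cite{CCFGL} showed that a stable interface can turn over, and C\'ordoba--G\'omez-Serrano--Zlato\v s \cite{CGZ} showed that it can then become stable again. Castro--C\'ordoba--Fefferman--Gancedo \cite{CCFG} used regions of analyticity that pinch to a point to construct solutions that lose smoothness.

The only earlier proof of Theorem \ref{thmShi} that we know is the one in \cite{Shi2}. It cuts the solution at the turnover point and solves a modified nonlocal equation for the sixtieth derivative on a family of complex curves. This requires a refined G\r{a}rding inequality on a half-line and a separate existence theory for each sign in \eqref{cond3}. We keep two ideas from \cite{Shi1,Shi2}. The direction of time is chosen according to the local sign of $\sigma$, and the extension is first built as a $C^1$ function on a family of curves and then shown to satisfy the Cauchy--Riemann equation.

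Our construction uses complex characteristics, whose application to analyticity goes back to Lewy \cite{Lewy}. For local first-order equations with analytic coefficients, see Hanges--Tr\`eves \cite{HT} and, at points where ellipticity fails, Berhanu \cite{Berhanu}. In the study of Hele-Shaw flows it is well known that the continued interface equation can be read as a first-order equation whose coefficients are Cauchy integrals; see Tanveer \cite{Tanveer}, where this is used to follow complex singularities. We borrow these points of view, but no result from any of the papers above is used in the proof.

\subsection{The outline of the proof of Theorem \ref{thmmain}}

After multiplying $t$ by a nonzero constant, we may assume that
\[
\frac{\rho_2-\rho_1}{2}=1 .
\]
Since $|\sigma|$ is comparable to $|\pa_\al f_1|$, it is enough to construct $F$ on a region $|y|<\epsilon\,\sigma(x,t)^2$.

Let $G=(\al,f_1+if_2,f_1-if_2)$. The solution is given, so everything in \eqref{muskat} that is evaluated at $\beta$ may be treated as a known coefficient. The equation then takes the local form
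\[
\pa_tG+a\,\pa_\al G=V(G,t),\qquad \Im a=2\pi\sigma .
\]
Here $V$ is a vector field on $\CC^3$ which is holomorphic in a wedge, and the curve $G$ lies on the edge of the wedge. We start a trajectory of $V$ from $G(\al,s)$ at time $s$, and call its position at time $t$ $P(\al,s,t)$. The proof has three steps.
\begin{enumerate}
\item In the direction of time given by the sign of $\sigma$, the trajectory enters the wedge with speed comparable to $|\sigma|$. It therefore stays inside for a time at least $c|\sigma|$.
\item Inside the wedge the differential of the flow is complex linear. This gives $\pa_sP=-a\,\pa_\al P$, which says that the surface $(\al,s)\mapsto P(\al,s,t)$ is a complex curve.
\item This complex curve is the graph of the desired extension. The height of its domain is at least a constant times the product of the speed and the time, that is, $\sigma^2$.
\end{enumerate}

\subsection{Organization of the paper}

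Section \ref{secnotation} lists the notation. We define $V$ in Section \ref{secequation}, carry out the first two steps in Section \ref{secchar}, and prove both theorems in Section \ref{secanalytic}. The Appendix proves two elementary lemmas, on coordinates near a curve and on Cauchy integrals.

\section{Notation}\label{secnotation}

From now on $f$ is as in Theorem \ref{thmmain}. A prime on a function of $(\al,t)$ denotes $\pa_\al$, and we omit $t$ when it is fixed.

\medskip

$C$, $c$: positive constants, which may change from line to line. Unless stated otherwise they depend only on the solution $f$, as do the constants in $O(\cdot)$.

$I$: the interval $(-t_0,t_0)$.

$\zeta=x+iy$: a complex variable. The open disc with center $\zeta$ and radius $r$ is $B(\zeta,r)$.

$p=(p_0,p_+,p_-)$: a point of $\CC^3$. The real differential with respect to $p$ is $D_p$.

$z_\pm$, $G$:
\[
z_\pm=f_1\pm if_2,\qquad G(\al,t)=\big(\al,z_+(\al,t),z_-(\al,t)\big).
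\]

$k$: the periodic Cauchy kernel, $k(w)=\frac12\cot\frac w2$.

$\psi_\pm$: coordinates near the curves $z_\pm$,
\[
\psi_\pm(x+iy,t)=z_\pm(x,t)+iy\,z_\pm'(x,t).
\]

$\delta$: the small constant from Lemma \ref{lemcoord}.

$N_\pm(t)$, $W(t)$: open one-sided neighborhoods of the curves $z_\pm$, and the wedge,
\[
N_\pm(t)=\psi_\pm\big(\{0<y<\delta\},t\big),\qquad W(t)=\CC\times N_+(t)\times N_-(t).
\]

Since $\cosh x_2-\cos x_1=2|\sin\frac{x_1\pm ix_2}{2}|^2$, the arc-chord condition reads
\begin{equation}\label{arcchordz}
\Big|\sin\frac{z_\pm(\al)-z_\pm(\beta)}{2}\Big|\ge c|\al-\beta|\qquad\text{when }|\al-\beta|\le\pi .
\end{equation}
In particular $|z_\pm'|\ge c$. Hence $\sigma$ is bounded and Lipschitz in $(\al,t)$.

\section{The equation in local form}\label{secequation}

The addition formula for the cotangent and the definition of $\sigma$ give
\begin{equation}\label{split}
K\big(f(\al)-f(\beta)\big)=\sum_\pm k\big(z_\pm(\al)-z_\pm(\beta)\big),\qquad \frac1{z_+'}+\frac1{z_-'}=2\sigma .
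\end{equation}
Equation \eqref{muskat} is equivalent to
\begin{equation}\label{eqG}
\pa_tG(\al)=\int_{-\pi}^{\pi}K\big(f(\al)-f(\beta)\big)\big(G'(\al)-G'(\beta)\big)\,d\beta,
\end{equation}
whose first component is $0=0$. For $p\in W(t)$ we define
\begin{equation}\label{defV}
V(p,t)=-\sum_\pm\int_{-\pi}^{\pi}k\big(p_\pm-z_\pm(\beta,t)\big)\,G'(\beta,t)\,d\beta\ \in\CC^3 .
\end{equation}

\begin{lemma}\label{lemV}
The field $V(\cdot,t)$ is holomorphic in $W(t)$. It extends to $\CC^3\times I$ so that $V$ and $D_pV$ are bounded and continuous. There is a bounded continuous function $a(\al,t)$ such that
\begin{equation}\label{local}
\pa_tG+aG'=V(G,t),\qquad \Im a=2\pi\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemcauchy} to the components of each of the two integrals in \eqref{defV}. This proves the first two assertions. By \eqref{plemelj} and \eqref{split},
\[
V(G(\al),t)=2\pi i\sigma(\al)G'(\al)-\int_{-\pi}^{\pi}\Big[K\big(f(\al)-f(\beta)\big)G'(\beta)-2\sigma(\al)k(\al-\beta)G'(\al)\Big]d\beta .
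\]
Let $a$ be the first component of this vector,
\[
a(\al)=2\pi i\sigma(\al)-\int_{-\pi}^{\pi}\Big[K\big(f(\al)-f(\beta)\big)-2\sigma(\al)k(\al-\beta)\Big]d\beta .
\]
It is bounded and continuous because $V$ is. The last integral is real, so $\Im a=2\pi\sigma$. Finally, $V(G(\al),t)-a(\al)G'(\al)$ is the right-hand side of \eqref{eqG}.
\end{proof}

\begin{rem}
In this notation, condition \eqref{cond3} says that $\frac{dZ_1}{dt}\neq\Re a(Z_1,t)$. We will use no information on $\Re a$ beyond Lemma \ref{lemV}.
\end{rem}

\section{Behavior of the characteristics}\label{secchar}

For $s,t\in I$, let $\Phi(t,s,p)$ be the flow of $V$:
\[
\pa_t\Phi=V(\Phi,t),\qquad\Phi(s,s,p)=p .
\]
It is defined for all such times because $V$ is bounded and Lipschitz in $p$. We use the classical theorem on dependence on initial data \cite[Chapter V, Theorem 3.1]{Hartman}: since $V$ and $D_pV$ are continuous, $\Phi$ is $C^1$ in $(t,s,p)$, and $M=D_p\Phi$ satisfies
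\begin{equation}\label{variational}
\pa_tM=D_pV(\Phi,t)\,M,\qquad M|_{t=s}=\mathrm{Id},\qquad \pa_s\Phi=-M\,V(p,s).
\end{equation}
Set
\[
P(\al,s,t)=(P_0,P_+,P_-)=\Phi\big(t,s,G(\al,s)\big).
\]
By the chain rule and \eqref{local},
\begin{equation}\label{dP}
\pa_\al P=M\big[G'(\al,s)\big],\qquad \pa_sP=-M\big[a(\al,s)G'(\al,s)\big].
\end{equation}
We have $\Phi=p+O(|t-s|)$ and $M=\mathrm{Id}+O(|t-s|)$. Since $G$ and $G'$ are Lipschitz in time, it follows that
\begin{equation}\label{Pclose}
P=G(\al,t)+O(|t-s|),\qquad \pa_\al P=G'(\al,t)+O(|t-s|).
\end{equation}

\begin{lemma}\label{lemwedge}
There is $\epsilon_0>0$ such that $P(\al,s,t)\in W(t)$ whenever $s,t\in I$, $\sigma(\al,s)\ne0$ and
\begin{equation}\label{goodtime}
0<\frac{t-s}{\sigma(\al,s)}\le\epsilon_0 .
\end{equation}
\end{lemma}

\begin{proof}
For $\tau$ between $s$ and $t$, \eqref{local} and \eqref{Pclose} give
\begin{align*}
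\pa_\tau\big[P(\al,s,\tau)-G(\al,\tau)\big]&=V(P,\tau)-V(G,\tau)+a(\al,\tau)G'(\al,\tau)\\
&=a(\al,\tau)G'(\al,t)+O(|t-s|).
\end{align*}
Put $\omega=\int_s^ta(\al,\tau)\,d\tau=O(|t-s|)$. Integrating in $\tau$ and then using Taylor's formula for $\psi_\pm$, we get
\begin{align*}
P_\pm(\al,s,t)&=z_\pm(\al,t)+\omega z_\pm'(\al,t)+O\big((t-s)^2\big)\\
&=\psi_\pm(\al+\omega,t)+O\big((t-s)^2\big).
\end{align*}
Let $m=\sigma(\al,s)(t-s)$. By \eqref{goodtime}, $0<m\le C\epsilon_0$ and $(t-s)^2\le\epsilon_0m$. Since $\Im a=2\pi\sigma$ is Lipschitz, we obtain
\[
|\Im\omega-2\pi m|\le C\epsilon_0m,\qquad |P_\pm-\psi_\pm(\al+\omega,t)|\le C\epsilon_0m .
\]
Take $\epsilon_0$ small. By the first inequality, the disc $B(\al+\omega,m)$ lies in $\{0<y<\delta\}$. By the second inequality and \eqref{disc}, $P_\pm$ lies in the image of this disc under $\psi_\pm(\cdot,t)$. Hence $P_\pm\in N_\pm(t)$.
\end{proof}

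\begin{corollary}\label{corCR}
Under the assumptions of Lemma \ref{lemwedge},
\begin{equation}\label{CR}
\pa_sP(\al,s,t)=-a(\al,s)\,\pa_\al P(\al,s,t).
\end{equation}
\end{corollary}

\begin{proof}
Condition \eqref{goodtime} still holds when $t$ is replaced by any $\tau\ne s$ between $s$ and $t$. So $P(\al,s,\tau)\in W(\tau)$, where $V(\cdot,\tau)$ is holomorphic. Thus $D_pV$ is complex linear along the trajectory, and by continuity also at $\tau=s$. By uniqueness for the linear equation in \eqref{variational}, $M$ is complex linear. Now \eqref{CR} follows from \eqref{dP}.
\end{proof}

\section{Analyticity}\label{secanalytic}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Fix $t\in I$ and regard $P$ as a function of $(\al,s)$. We first show that the curves $\al\mapsto P_0(\al,s)$ sweep out the region
\[
\Sigma^+=\{x+iy:\ 0<y<\epsilon\,\sigma(x,t)^2\}.
\]

By \eqref{Pclose} there is $T\in(0,t_0-|t|)$ such that $\Re\pa_\al P_0\ge\frac12$ when $|t-s|<T$. For such $s$ and every $x\in\RR$, the equation $\Re P_0(\al,s)=x$ has a unique solution $\al=\al(x,s)$. This solution is $C^1$, and $|\al(x,s)-x|\le C|t-s|$. So each curve is a graph:
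\begin{equation}\label{graph}
P_0\big(\al(x,s),s\big)=x+ih(x,s),
\end{equation}
where $h$ is real, of class $C^1$, and $h(x,t)=0$. Consider the open set
\[
R=\Big\{(x,s):\ \sigma(x,t)\neq0,\ \ 0<\frac{t-s}{\sigma(x,t)}<\epsilon\Big\}.
\]
If $\epsilon\le\epsilon_0/2$ is small enough, then on $R$ we have $|t-s|<T$ and
\begin{equation}\label{sigmaclose}
\big|\sigma(\al(x,s),s)-\sigma(x,t)\big|\le C|t-s|\le\tfrac12|\sigma(x,t)| .
\end{equation}
Hence \eqref{goodtime}, and therefore \eqref{CR}, holds at $(\al(x,s),s)$ for every $(x,s)\in R$.

Differentiating \eqref{graph} in $s$ and using \eqref{CR} gives $i\pa_sh=(\pa_s\al-a)\,\pa_\al P_0$. We divide by $\pa_\al P_0$ and take imaginary parts:
\[
\pa_sh\cdot\Re\frac1{\pa_\al P_0}=-2\pi\sigma\big(\al(x,s),s\big).
\]
Since $0<\Re(1/\pa_\al P_0)\le2$, it follows from \eqref{sigmaclose} that
\[
-\frac{\pa_sh(x,s)}{\sigma(x,t)}\ge1\qquad\text{on }R .
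\]
So, as $s$ moves from $t$ to $t-\epsilon\sigma(x,t)$, the height $h(x,s)$ increases strictly from $0$ to at least $\epsilon\sigma(x,t)^2$. The map $(x,s)\mapsto x+ih(x,s)$ is thus injective on $R$, with Jacobian $\pa_sh\ne0$. It is a $C^1$ diffeomorphism of $R$ onto an open set containing $\Sigma^+$.

We may now regard $s$ and $\al=\al(x,s)$ as $C^1$ functions of $\zeta=x+iy\in\Sigma^+$, and define
\[
Q(\zeta)=(Q_0,Q_+,Q_-)=P(\al,s).
\]
By \eqref{CR}, $dQ=\pa_\al P\,(d\al-a\,ds)$. By \eqref{graph}, $Q_0(\zeta)=\zeta$, so the first component of this identity is $d\zeta=\pa_\al P_0\,(d\al-a\,ds)$. Therefore
\[
dQ=\frac{\pa_\al P}{\pa_\al P_0}\,d\zeta .
\]
This is the Cauchy--Riemann equation. Thus $Q$ is holomorphic in $\Sigma^+$, and its derivative is bounded by \eqref{Pclose}. If $x$ is fixed and $y\to0^+$, then $s\to t$ and $Q(x+iy)\to G(x,t)$. Hence $|Q(x+iy)-G(x,t)|\le Cy$, and
\[
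F=\Big(\frac{Q_++Q_-}{2},\ \frac{Q_+-Q_-}{2i}\Big)
\]
is holomorphic and satisfies \eqref{Fbound} in $\Sigma^+$. In particular $F$ is continuous up to the real axis, with the real boundary values $f(x,t)$. The Schwarz reflection $F(\bar\zeta)=\overline{F(\zeta)}$ extends it to $\{|y|<\epsilon\sigma(x,t)^2\}$ and preserves \eqref{Fbound}. The time $t$ entered the choice of constants only through $T<t_0-|t|$, which gives the stated uniformity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmShi}]
Fix $t\in I$. By \eqref{cond1} there are $b,\epsilon_1>0$ such that
\[
|\pa_\al f_1(x,t)|\ge b\,|x-Z_1(t)|\qquad\text{when }|x-Z_1(t)|\le\epsilon_1 .
\]
Take $\epsilon$ and $F$ from Theorem \ref{thmmain}, and let $\epsilon_2=\epsilon b^2/2$. Then $\Omega(t)\setminus\{Z_1(t)\}$ lies in the open set $\Sigma(t)$, where $F$ is holomorphic. By \eqref{Fbound}, $F$ agrees with $f(\cdot,t)$ at real points and tends to $f(Z_1(t),t)$ at $Z_1(t)$.
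\end{proof}

\begin{rem}
The construction in \cite{Shi2} also controls derivatives of the extension up to $Z_1=Z_1(t)$. This can be recovered afterwards: if $f(\cdot,t)\in C^n$, then, for smaller $\epsilon_1$ and $\epsilon_2$, the derivatives $F^{(j)}$ with $j\le n-1$ are continuous on $\Omega(t)$.

Indeed, for $x\neq Z_1$ close to $Z_1$ and $r=\epsilon_2(x-Z_1)^2$, the disc $B(x,r)$ lies in $\Sigma(t)$. Let $T_x$ be the Taylor polynomial of $f(\cdot,t)$ at $x$ of degree $n-1$. Then $F-T_x$ is $O(1)$ on the disc and $O(r^n)$ on its real diameter. Choose $\theta=\theta(n)\in(0,\frac12)$ so that, in each half-disc, the diameter has harmonic measure at least $1-\frac1{2n}$ at the points of $B(x,2\theta r)$. Since $\log|F-T_x|$ is subharmonic, $F-T_x=O(r^{n-1/2})$ on $B(x,2\theta r)$. Cauchy's estimates give $F^{(j)}-T_x^{(j)}=O(r^{1/2})$ on $B(x,\theta r)$. Hence $F^{(j)}(x+iy)\to\pa_\al^jf(Z_1,t)$ as $x\to Z_1$ with $|y|<\theta r$.
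\end{rem}

\section{Appendix}

In this section $z$, $\psi$, $N$ stand for $z_\pm$, $\psi_\pm$, $N_\pm$ with either sign. The Muskat equation is not used.

\subsection{Arc-chord condition near the curve}

\begin{lemma}\label{lemcoord}
There is $\delta>0$ such that the following holds in the strip $S=\{|y|<2\delta\}$. For $\zeta,\tilde\zeta\in S$ with $|\Re(\zeta-\tilde\zeta)|\le\pi$,
\begin{equation}\label{arcchordpsi}
\Big|\sin\frac{\psi(\zeta)-\psi(\tilde\zeta)}2\Big|\ge c|\zeta-\tilde\zeta| .
\end{equation}
The map $(\zeta,t)\mapsto(\psi(\zeta,t),t)$ is a $C^1$ diffeomorphism of $S\times I$ onto an open set, and $(D_\zeta\psi)^{-1}$ is bounded. Moreover,
\begin{equation}\label{disc}
\psi\big(B(\zeta,r)\big)\supset B\big(\psi(\zeta),cr\big)\qquad\text{whenever }B(\zeta,r)\subset S .
\end{equation}
\end{lemma}

\begin{proof}
Write $\tilde\zeta=\tilde x+i\tilde y$. By Taylor's formula,
\begin{equation}\label{taylor}
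\psi(\zeta)-\psi(\tilde\zeta)=z'(x)(\zeta-\tilde\zeta)+O\big(|x-\tilde x|^2+|\tilde y|\,|x-\tilde x|\big).
\end{equation}
Since $|z'|\ge c$, there is $r_0\in(0,\frac12)$ such that
\begin{equation}\label{bilip}
c|\zeta-\tilde\zeta|\le|\psi(\zeta)-\psi(\tilde\zeta)|\le1\qquad\text{when }|x-\tilde x|,\ |y|,\ |\tilde y|\le r_0 .
\end{equation}
Let $2\delta\le r_0$. Then \eqref{bilip} gives \eqref{arcchordpsi} for $|x-\tilde x|\le r_0$. For $r_0\le|x-\tilde x|\le\pi$, the left side of \eqref{arcchordpsi} is at least $cr_0-C\delta$ by \eqref{arcchordz}. So \eqref{arcchordpsi} holds if $\delta$ is small.

Together with $\psi(\zeta+2\pi)=\psi(\zeta)+2\pi$, inequality \eqref{arcchordpsi} shows that $\psi$ is injective on $S$. By \eqref{bilip} its differential has a bounded inverse. The inverse function theorem now gives the diffeomorphism. Finally, $\psi(B(\zeta,r))$ is open, and its boundary lies in $\psi(\pa B(\zeta,r))$, which is at distance at least $cr$ from $\psi(\zeta)$ by \eqref{bilip}. This proves \eqref{disc}.
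\end{proof}

\subsection{Analysis of the Cauchy integral}

For a $2\pi$-periodic function $g(\beta,t)$, let
\[
\mathcal Cg(w,t)=\int_{-\pi}^{\pi}k\big(w-z(\beta,t)\big)\,g(\beta,t)\,d\beta .
\]
The next lemma is a form of the classical Sokhotski--Plemelj theorem \cite{Musk}. We include the proof to keep track of the parameter $t$. Constants may depend on $g$.

\begin{lemma}\label{lemcauchy}
Let $g\in C([-t_0,t_0],C^2)$. Then $\mathcal Cg(\cdot,t)$ is holomorphic in $N(t)$. There is a function $U$ on $\CC\times I$, with $U$ and $D_wU$ bounded and continuous, such that $U(w,t)=\mathcal Cg(w,t)$ for $w\in N(t)$ and
\begin{equation}\label{plemelj}
U(z(\al),t)=-i\pi\frac{g(\al)}{z'(\al)}+\int_{-\pi}^{\pi}\Big[k\big(z(\al)-z(\beta)\big)g(\beta)-k(\al-\beta)\frac{g(\al)}{z'(\al)}\Big]d\beta .
\end{equation}
The integrand in \eqref{plemelj} is bounded.
\end{lemma}

\begin{proof}
Let $\zeta=x+iy$ with $0<y<2\delta$. By \eqref{arcchordpsi} with $\tilde\zeta=\beta$, the kernel has no pole at $w=\psi(\zeta)$, so $\mathcal Cg$ is holomorphic there. Since $\int_{-\pi}^\pi k(\zeta-\beta)\,d\beta=-i\pi$,
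\begin{equation}\label{subtract}
\mathcal Cg(\psi(\zeta))=-i\pi\frac{g(x)}{z'(x)}+\int_{x-\pi}^{x+\pi}\Big[k\big(\psi(\zeta)-z(\beta)\big)g(\beta)-k(\zeta-\beta)\frac{g(x)}{z'(x)}\Big]d\beta .
\end{equation}
We claim that the bracket is uniformly bounded. For $|x-\beta|\ge r_0$, with $r_0$ from \eqref{bilip}, this follows from \eqref{arcchordpsi}. For $|x-\beta|\le r_0$ we use that $k(w)=1/w+O(1)$ when $|w|\le1$. The bracket then equals
\[
\frac{g(\beta)\,z'(x)(\zeta-\beta)-g(x)\big(\psi(\zeta)-z(\beta)\big)}{z'(x)(\zeta-\beta)\big(\psi(\zeta)-z(\beta)\big)}+O(1).
\]
The numerator is $O(|\zeta-\beta|^2)$ by \eqref{taylor}, and the modulus of the denominator is at least $c|\zeta-\beta|^2$ by \eqref{bilip}. This proves the claim. By dominated convergence,
\[
u(x,y,t)=\mathcal Cg\big(\psi(x+iy,t),t\big)
\]
is bounded and extends to $y=0$, continuously in $(x,y,t)$. Its value at $(\al,0,t)$ is the right-hand side of \eqref{plemelj}.

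So far we have used only $g\in C([-t_0,t_0],C^1)$. Integration by parts gives
\[
\pa_w\mathcal Cg=\mathcal C\big((g/z')'\big),
\]
and $(g/z')'\in C([-t_0,t_0],C^1)$. Hence $\pa_xu$ and $\pa_yu$ are also bounded and continuous up to $y=0$. For $-2\delta<y<0$ put
\[
u(x,y,t)=2u(x,0,t)-u(x,-y,t).
\]
Then $u$, $\pa_xu$ and $\pa_yu$ are bounded and continuous on $S\times I$. Take $\chi\in C_c^\infty(-2\delta,2\delta)$ with $\chi=1$ on $[-\delta,\delta]$. Define $U(\psi(\zeta,t),t)=\chi(y)u(x,y,t)$ for $\zeta\in S$, and $U=0$ elsewhere. By Lemma \ref{lemcoord}, $U$ has the required properties.
\end{proof}

\end{document}
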